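\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\def\C{\mathcal C}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}

\title{On the Growth Rate of q-ary Unidirectional Codes of
Varshamov-Tenengolts Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes over $Q=\{0,1,\ldots,q-1\}$ that correct all
unidirectional errors of level $\ell$ and are defined by one linear
equation. Their growth rate is known to lie between $q/(\ell+1)$ and
$\lceil q/(\ell+1)\rceil$, the growth rate of unrestricted codes.

We prove that the lower value is attained only if $\ell+1$ divides $q$.
We decide when the upper value is attained, for all $q$ if $\ell\leq16$
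and for all $q$ outside an explicit finite set if $\ell>16$. Where it
is shown not to be attained, a number of congruences linear in the
length is needed to reach it.

For fixed $\ell$ and large $q$ the growth rate is $q/(\ell+1)+o(1)$. For
equations that partition the space into codes we also find the second
term: it equals $q^{-(1/2+o(1))\log_{\ell+1}q}$ for almost all $q$ not
divisible by $\ell+1$.

Finally we determine the largest size of a code detecting all
unidirectional errors of level $\ell$, up to an exponentially small
relative error.
\end{abstract}

\section{Introduction}

In many storage and transmission systems errors have a preferred
direction. They are called asymmetric if symbols can only increase. They
are called unidirectional if in each word the symbols either only
increase or only decrease. For the classical theory we refer to the
survey of Kl\o ve \cite{Kl}.

In 1965 Varshamov and Tenengolts \cite{VaTe} observed that the binary
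solutions of $\sum ix_i\equiv a\pmod{n+1}$ form a code correcting one
asymmetric error. Varshamov \cite{Va73} extended the idea to several
errors and larger alphabets, and Constantin and Rao \cite{CoRa} to
arbitrary Abelian groups. Such codes (VT-codes for short) need very few
checks, and they are simple to decode. One would like to know how much
is lost by insisting on this form.

Ahlswede, Aydinian, Khachatrian and Tolhuizen \cite{AAKT} considered
errors {\bf of level $\ell$}, which change a symbol of
$Q=\{0,\ldots,q-1\}$ by at most $\ell$. The model was later applied to
flash memories \cite{CSBB}. A code correcting all asymmetric
(unidirectional) errors of level $\ell$ is called an $\ell$-AEC
($\ell$-UEC) code. We write $[u,v]$ for the set of integers from $u$ to
$v$. Throughout the paper $1\leq\ell\leq q-2$ and
\begin{equation}\label{par}
k=\ell+1,\qquad b=\left\lceil\frac qk\right\rceil,\qquad
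q=(b-1)k+d,\quad 1\leq d\leq k .
\end{equation}

It is shown in \cite{AAKT} that the largest $\ell$-UEC code of length $n$
has $b^{n-o(n)}$ words. Let $LA_u(n,\ell)_q$ be the largest size of an
$\ell$-UEC code of the form
\begin{equation}\label{eq}
X=\Bigl\{(x_0,\ldots,x_{n-1})\in Q^n:\sum_{i=0}^{n-1}a_ix_i=a\Bigr\},
\qquad a_i,a\in\ZZ .
\end{equation}
By \cite[Thm.\ 5 and Prop.\ 9]{AAKT} the limit
$\beta(\ell,q)=\lim_n\sqrt[n]{LA_u(n,\ell)_q}$ exists and
\begin{equation}\label{old}
\frac qk\leq\beta(\ell,q)\leq b .
\end{equation}
Moreover, the choice $a_i=k^i$ gives $\beta(\ell,q)=b$ if $d=k$ or
$d\geq b$ \cite[Thm.\ 7 and Cor.\ 2]{AAKT}. We call the codes with
$a_i=k^i$ {\bf power codes}. The authors leave open the value of $LA_u$
for other parameters and the quality of the power codes there. They also
ask whether their construction of error detecting codes can be improved.
We know of no earlier upper bound on $\beta(\ell,q)$ smaller than $b$.

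The present paper is devoted to these questions.

In Section~\ref{Sec:count} we derive three counting inequalities. They
apply to codes defined by any system of equations and congruences.

In Section~\ref{Sec:opt} we show that {\bf $\beta(\ell,q)=b$ if and only
if $d=k$ or $d\geq b$}, provided that $(\ell,q)$ is not one of the pairs
with
\begin{equation}\label{exc}
k<b<\tfrac12k^{3/2}\qquad\mbox{and}\qquad 0.942\,k<d<k .
\end{equation}
There are no such pairs for $\ell\leq16$ or for $q\leq(\ell+1)^2$, and
only finitely many for each $\ell$.

In Section~\ref{Sec:large} we prove that for fixed $\ell$
\[ \beta(\ell,q)=\frac q{\ell+1}+O(q^{-1/2}). \]
Thus for large alphabets it is the lower bound in (\ref{old}) that gives
the right answer, although it is never exact unless $k$ divides $q$. For
equations that define a code for every right-hand side we obtain the
order of the second term, and the power codes attain it for almost
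all $q$.

In Section~\ref{Sec:UED} we show that the error detecting codes of
\cite{AAKT} are asymptotically optimal for all $q$ and $\ell$.

Let us say plainly what is not achieved. We do not find the exact value
of $\beta(\ell,q)$ when it is less than $b$, and we do not decide all the
pairs (\ref{exc}). Nor do we treat the correction of a fixed number of
errors, on which Yekhanin \cite{Ye} has recently made progress.

\section{Group codes and counting inequalities}\label{Sec:count}

We call a vector {\bf short} if it is nonzero and lies in
$[-\ell,\ell]^n$. By \cite[Props.\ 1 and 2]{AAKT}, a code is an
$\ell$-AEC code if and only if no two codewords differ by a short
vector. An $\ell$-AEC code whose words are pairwise incomparable is an
$\ell$-UEC code. Every $\ell$-UEC code is an $\ell$-AEC code, so it is
enough to prove upper bounds for the latter.

\begin{defi}
Let $G$ be a finitely generated Abelian group and
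$g,g_0,\ldots,g_{n-1}\in G$. The set
$X=\{{\bf x}\in Q^n:\sum x_ig_i=g\}$ is called a group code. Its torsion
is $\tau=|\{u\in G:ku=0\}|$.
\end{defi}

The codes (\ref{eq}) have $\tau=1$. A code defined by $s$ congruences and
any number of equations over $\ZZ$ has $\tau\leq k^s$.

The following lemma is the only place in this section where the group
structure is used. A similar step, with $b$ in place of $k$, occurs in
the proof of \cite[Thm.\ 5]{AAKT}.

\begin{lem}\label{div}
Let the group code $X$ be an $\ell$-AEC code with torsion $\tau$. Let
$r_0,\ldots,r_{n-1}$ be integers and let $J_0,\ldots,J_{n-1}$ be
intervals of at most $k$ integers. Then at most $\tau$ words of $X$ have
the form $x_i=kz_i+r_i$ with $z_i\in J_i$ for all $i$.
\end{lem}

{\bf Proof.}
For such words $k\sum z_ig_i=g-\sum r_ig_i$, so $\sum z_ig_i$ takes at
most $\tau$ values. Suppose that two distinct words
${\bf x}=k{\bf z}+{\bf r}$ and ${\bf x}'=k{\bf z}'+{\bf r}$ give the same
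value. Then ${\bf v}={\bf z}'-{\bf z}$ is short and $\sum v_ig_i=0$. The
point ${\bf x}+{\bf v}$ lies on the segment from ${\bf x}$ to
${\bf x}'={\bf x}+k{\bf v}$, and hence in $Q^n$. Therefore it is a
codeword differing from ${\bf x}$ by a short vector, a contradiction.
\hfill$\Box$\\

For $y\in[0,N-1]$ let $c_N(y)$ be the number of elements of $[0,N-1]$
that are congruent to $y$ modulo $k$.

\begin{lem}\label{int}
For each $N\geq1$ there is a random interval in $[0,N-1]$, with at most
$k$ elements, that contains each $y$ with probability $1/c_N(y)$.
\end{lem}

{\bf Proof.}
For $N\leq k$ take the whole of $[0,N-1]$. Otherwise write $N=(u-1)k+v$
with $u\geq2$ and $1\leq v\leq k$. Choose
\begin{align*}
A_j&=[jk,jk+k-1]&&\mbox{with probability }\frac{u-1-j}{u(u-1)}
 &&(0\leq j\leq u-2),\\
B_j&=[(j-1)k+v,jk+v-1]&&\mbox{with probability }\frac{j}{u(u-1)}
 &&(1\leq j\leq u-1).
\end{align*}
These probabilities sum to 1. Let $y=jk+r$ with $0\leq r<k$. If $r<v$,
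then $y$ lies in $A_j$ and $B_j$ (as far as they are defined), and is
covered with probability $1/u$. If $r\geq v$, then $y$ lies in $A_j$ and
$B_{j+1}$, and is covered with probability $1/(u-1)$.
\hfill$\Box$\\

For a nonempty code $X\subset Q^n$ let $\xi$ be the symbol in a uniformly
chosen position of a uniformly chosen codeword. The next lemma is the
usual fractional covering bound, in the form that underlies K\"orner's
graph entropy \cite{Ko}.

\begin{lem}\label{kraft}
Let $W$ be a random subset of $Q$ and let $w(y)=\Pr(y\in W)$ be positive
for each symbol $y$ occurring in $X$. If every product of $n$ possible
values of $W$ contains at most $m$ words of $X$, then
\[ \ln|X|\leq\ln m-n\,\EE\ln w(\xi). \]
\end{lem}

{\bf Proof.}
A product of $n$ independent copies of $W$ contains on average
$\sum_{{\bf x}\in X}\prod_iw(x_i)$ codewords, so this sum is at most $m$.
By the inequality of the arithmetic and geometric means it is at least
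$|X|\exp(n\,\EE\ln w(\xi))$.
\hfill$\Box$\\

Write $\xi=kZ+R$ with $0\leq R<k$, so that $Z\in[0,b-1]$. We put
\[ h=\frac{\ln|X|}n,\qquad\delta=\ln b-h,\qquad t=\frac{\ln\tau}n,\qquad
   p=\Pr(R\geq d). \]
Entropy is denoted by $H$ and is measured with natural logarithms.

\begin{prop}\label{three}
For each nonempty group code that is an $\ell$-AEC code,
\begin{align}
h&\leq(1-p)\ln b+p\ln(b-1),\label{I1}\\
h&\leq H(Z),\label{I2}\\
h&\leq t+H(R)+\EE\ln c_b(Z).\label{I3}
\end{align}
\end{prop}

{\bf Proof.}
We apply Lemma~\ref{kraft} three times. A product of intervals with at
most $k$ elements contains at most one codeword. For (\ref{I1}) let $W$
be the interval of Lemma~\ref{int} with $N=q$, and note that $c_q(\xi)$
is $b$ if $R<d$ and $b-1$ otherwise. For (\ref{I2}) let
$W=[kz,kz+k-1]\cap Q$ with probability $\Pr(Z=z)$.

For (\ref{I3}) choose $r$ with probability $\Pr(R=r)$, and independently
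choose the interval $J$ of Lemma~\ref{int} with $N=b$. Let
$W=\{kz+r:z\in J\}\cap Q$. Then $w(kz+r)=\Pr(R=r)/c_b(z)$, and by
Lemma~\ref{div} we may take $m=\tau$.
\hfill$\Box$\\

Inequality (\ref{I1}) says that a code with nearly $b^n$ words must
almost always avoid the residues $R\geq d$. The other two inequalities
will show that a code with small torsion cannot do so.

Let $U$ be uniform on $[0,b-1]$ and define
\[ \eta=H(U\bmod k)=\ln b-\EE\ln c_b(U). \]
Let $\Delta=0$ if $b\leq k$, and $\Delta=\ln(1+1/\lfloor b/k\rfloor)$
otherwise.

\begin{prop}\label{key}
Under the same assumptions we have $0\leq p\leq b\delta$, $e^h\leq b-p$ and
\begin{equation}\label{keyeq}
\eta\leq H(R)+t+\delta+\Delta\sqrt{\delta/2}.
\end{equation}
\end{prop}

{\bf Proof.}
By (\ref{I1}) we have $\delta\geq p\ln\frac b{b-1}\geq p/b$ and
$e^h\leq b^{1-p}(b-1)^p\leq b-p$.

By (\ref{I2}) the divergence of $Z$ from $U$ is $\ln b-H(Z)\leq\delta$.
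Pinsker's inequality \cite{CK} then bounds their total variation distance
by $\sqrt{\delta/2}$. Any two values of $\ln c_b$ differ by at most
$\Delta$. Hence
\[ \EE\ln c_b(Z)\leq\ln b-\eta+\Delta\sqrt{\delta/2}, \]
and (\ref{keyeq}) follows from (\ref{I3}).
\hfill$\Box$

\begin{lem}\label{eta}
If $b\leq k$ then $\eta=\ln b$. If $b\geq k$ then
\[ e^\eta>0.942\,k\qquad\mbox{and}\qquad\eta\geq\ln k-\frac{k^2}{4b^2}. \]
\end{lem}

{\bf Proof.}
The first statement is clear. Let $b=k(m+\vartheta)$ with an integer
$m\geq1$ and $0\leq\vartheta<1$. Put $\rho_r=k\Pr(U\equiv r\bmod k)$. Then
$\rho_r=\frac{m+1}{m+\vartheta}$ for $\vartheta k$ residues $r$, and
$\rho_r=\frac m{m+\vartheta}$ for the others. Therefore
\[ \ln k-\eta=\frac1k\sum_r\rho_r\ln\rho_r\leq\frac1k\sum_r(\rho_r^2-\rho_r)
 =\frac{\vartheta(1-\vartheta)}{(m+\vartheta)^2}\leq\frac{k^2}{4b^2}. \]
Since $(m+\vartheta)^2\geq4\vartheta(1-\vartheta)m(m+1)$, we get
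$\ln k-\eta\leq1/24$ for $m\geq2$. For $m=1$ we have
\[ \ln k-\eta=\frac{2\vartheta\ln2}{1+\vartheta}-\ln(1+\vartheta), \]
which is largest at $1+\vartheta=2\ln2$, where it equals $0.05966\ldots$.
In both cases $e^\eta>0.942\,k$.
\hfill$\Box$

\section{Codes of VT type with optimal growth rate}\label{Sec:opt}

\begin{theo}\label{gap}
Let $\kappa=\eta-\ln d$. If a group code $X\subset Q^n$ with torsion
$\tau=e^{tn}$ is an $\ell$-AEC code and $t<\kappa$, then
\[ |X|\leq b^n\exp\left(-\frac{(\kappa-t)^2}{b\,(4+\ln k)^2}\,n\right). \]
\end{theo}

{\bf Proof.}
We may assume that $X\neq\emptyset$, and we have to show that
\begin{equation}\label{want}
\kappa-t\leq(4+\ln k)\sqrt{b\delta}.
\end{equation}
As $\kappa\leq\ln k$, this holds if $\delta>1$. Let $\delta\leq1$. The
binary entropy function satisfies $H_2(p)\leq\frac2e\sqrt p+p\leq2\sqrt p$.
Hence
\[ H(R)\leq\ln d+H_2(p)+p\ln k\leq\ln d+(2+\ln k)\sqrt p . \]
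We insert this in (\ref{keyeq}) and use $p\leq b\delta$ and
$\Delta\leq\ln2$. The result is
\[ \kappa-t\leq(2+\ln k)\sqrt{b\delta}+\delta+\tfrac12\sqrt\delta , \]
which implies (\ref{want}).
\hfill$\Box$\\

For the constructions we use the following notion.

\begin{defi}
An integer vector $(a_0,\ldots,a_{n-1})$ is called separating if
$\sum a_iv_i\neq0$ for each short vector ${\bf v}$.
\end{defi}

Every short vector is a difference of two words of $Q^n$. So a vector is
separating exactly when (\ref{eq}) is an $\ell$-AEC code for every
right-hand side $a$, that is, when the equation partitions $Q^n$ into
codes. For $\ell=1$ this means that the $a_i$ have distinct subset sums.

The substitution $x_i\to q-1-x_i$ changes the sign of $a_i$ and preserves
the number of solutions, with a new right-hand side. Thus the
coefficients of a separating equation can be made positive. The solutions
are then pairwise incomparable and form an $\ell$-UEC code (cf.\
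\cite[Thm.\ 4]{AAKT}). The vectors $(k^i)$ and $((-k)^i)$ are separating,
because the first nonzero entry of a short vector is not divisible
by $k$.

\begin{theo}\label{dich}
Let $(\ell,q)$ be a pair that does not satisfy {\rm(\ref{exc})}.\\
$(i)$ If $d=k$ or $d\geq b$, then $\beta(\ell,q)=b$.\\
$(ii)$ Otherwise $\kappa>0$ and $\beta(\ell,q)<b$. Moreover, each
$\ell$-AEC code with $b^{n-o(n)}$ words that is defined by linear
equations and congruences needs at least $(\kappa/\ln k-o(1))n$
congruences.
\end{theo}

{\bf Proof.}
Part $(i)$ is from \cite{AAKT}, and we recall the reason. For $d=k$ the
two sides of (\ref{old}) coincide. For $d\geq b$ take $z_0=z_n=0$ and
$z_1,\ldots,z_{n-1}\in[0,b-1]$, and put
\begin{equation}\label{chain}
x_i=kz_{i+1}+z_i,\qquad i=0,\ldots,n-1 .
\end{equation}
These $b^{n-1}$ words lie in $Q^n$ and satisfy $\sum(-k)^ix_i=0$.

Now let $d<\min(b,k)$. We check with Lemma~\ref{eta} that $d<e^\eta$. If
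$b\leq k$ then $e^\eta=b>d$. If $b>k$ then, as (\ref{exc}) fails, either
$d\leq0.942\,k<e^\eta$, or $b\geq\frac12k^{3/2}$ and
$e^\eta\geq ke^{-1/k}>k-1\geq d$. So $\kappa>0$. Theorem~\ref{gap} with
$t=0$ gives $\beta(\ell,q)<b$. For a code defined with $s$ congruences we
have $t\leq(s/n)\ln k$, and the last statement follows from
Theorem~\ref{gap} as well.
\hfill$\Box$\\

Since $16/17<0.942$, no pair with $k\leq17$ satisfies (\ref{exc}).

\begin{cor}
Let $\ell\leq16$ or $q\leq(\ell+1)^2$. Then codes defined by one equation
have the same growth rate as unrestricted $\ell$-UEC codes if and only if
$d=k$ or $d\geq b$.
\end{cor}

{\bf Remark 1.}
For small parameters it is better to use Proposition~\ref{three}
directly. Let $\ell=1$ and $q=3$. Then (\ref{I1}) and (\ref{I3}) read
$h\leq(1-p)\ln2$ and $h\leq H_2(p)$. We use the first for $p\geq0.227$
and the second for $p<0.227$, and get $h\leq0.773\ln2$. On the other
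hand, the words (\ref{chain}) lie in $Q^n$ whenever ${\bf z}$ is a binary
sequence without adjacent ones, and such sequences are counted by the
Fibonacci numbers. Thus
\[ 1.618<\frac{1+\sqrt5}2\leq\beta(1,3)<1.709 . \]

\section{Asymptotic growth rate for large alphabets}\label{Sec:large}

\subsection{Arbitrary equations and congruences}

\begin{theo}\label{gen}
If a group code $X\subset Q^n$ with torsion $\tau=e^{tn}$ is an
$\ell$-AEC code, then
\[ \sqrt[n]{|X|}\leq\frac qk+\frac kb+\frac1{\sqrt b}+\sqrt t . \]
In particular, $\beta(\ell,q)=\frac q{\ell+1}+O(q^{-1/2})$ for fixed $\ell$.
\end{theo}

{\bf Proof.}
As $|X|\leq b^n$, we may assume that $X\neq\emptyset$, $d<k$ and $b>k$.
If $\delta\geq1/b$, then
$e^h\leq be^{-1/b}\leq b-1+\frac1{2b}$ and we are done. So let
$\delta<1/b$. Put $p_0=1-d/k$, so that $q/k=b-p_0$. By Pinsker's
inequality for the distributions $(p,1-p)$ and $(p_0,1-p_0)$,
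\[ H(R)\leq H_2(p)+(1-p)\ln d+p\ln(k-d)\leq\ln k-2(p-p_0)^2 . \]
Furthermore $\Delta\leq1/\lfloor b/k\rfloor\leq2k/b$ and
$\Delta\sqrt{\delta/2}\leq\Delta^2/4+\delta/2$. Now (\ref{keyeq}) and
Lemma~\ref{eta} give
\[ 2(p-p_0)^2\leq\frac{5k^2}{4b^2}+\frac3{2b}+t . \]
Hence $p\geq p_0-k/b-1/\sqrt b-\sqrt t$, and the bound follows from
$e^h\leq b-p$. The last statement follows from the case $t=0$ and
(\ref{old}).
\hfill$\Box$

\subsection{An upper bound for separating equations}

Let $LA^*(n,\ell)_q$ be the largest size of a code (\ref{eq}) with a
separating vector of coefficients, and let
\[ \beta^*(\ell,q)=\limsup_{n\to\infty}\sqrt[n]{LA^*(n,\ell)_q}
   \leq\beta(\ell,q). \]
The power codes belong to this class. In the rest of the section
$\lambda=\log_kq$, $e(\theta)=e^{2\pi i\theta}$ and
\[ \phi_K(\theta)=\frac1K\Bigl|\sum_{x=0}^{K-1}e(x\theta)\Bigr|
   =\left|\frac{\sin\pi K\theta}{K\sin\pi\theta}\right| . \]

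\begin{theo}\label{upper}
If $q\geq k^6$, then for each $n$
\[ LA^*(n,\ell)_q\leq\Bigl(\frac qk+q^{(11-\lambda)/2}\Bigr)^n . \]
\end{theo}

The proof uses Riesz products, a classical tool for sets with distinct
subset sums (see Elkies \cite{El}). One such product gives no more than
$(q+k-1)/k$ in the bracket. We gain because the multiples $(k^ja_i)$ of a
separating vector are separating too, which allows us to take a geometric
mean of about $\lambda$ products. We put
\[ N=\lfloor\lambda\rfloor-2\geq4,\qquad M=\frac{N(N+1)}2,\qquad
   \gamma=2k^{2N-M}\leq1,\qquad f=\phi_k^2 . \]

\begin{lem}\label{maj}
For each real $\theta$,
\[ \phi_q(\theta)^M\leq\prod_{j=0}^{N-1}\bigl(f(k^j\theta)+\gamma\bigr)^{N-j}. \]
\end{lem}

{\bf Proof.}
By periodicity, symmetry and continuity we may assume that
$0<\theta\leq1/2$. The right-hand side equals $\Pi_1\Pi_2\cdots\Pi_N$,
where
\[ \Pi_J=\prod_{j=0}^{J-1}\bigl(f(k^j\theta)+\gamma\bigr). \]
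We bound $\Pi_J$ for $1\leq J\leq N$ in two ways.

First, $\Pi_J\geq\prod_{j<J}f(k^j\theta)=\phi_{k^J}(\theta)^2$. For
$0<x\leq\pi/2$ and $y\geq x$ we have $\frac{\sin x}x\geq\frac2\pi$ and
$\frac{\sin x}x\geq\frac{|\sin y|}y$. As $k^J\leq q$, it follows that
\begin{equation}\label{near}
\Pi_J\geq\max\bigl(\phi_q(\theta)^2,\,k^{-2}\bigr)\qquad\mbox{if }\
\theta\leq\frac1{2k^J}.
\end{equation}

Second, for each real $y$ we have $k^2(f(y)+\sin^2\pi y)\geq1$. Indeed,
$f(y)\geq4/\pi^2$ if $y$ is within $1/(2k)$ of an integer, and
$|\sin\pi y|\geq1/k$ otherwise. With $s(y)=\sin^2\pi y+\gamma$ we obtain
\[ k^2(f(y)+\gamma)s(y)\geq\sin^2\pi ky+\gamma k^2\bigl(f(y)+\sin^2\pi y\bigr)
   \geq s(ky). \]
Multiplying these inequalities for $y=\theta,k\theta,\ldots,k^{J-1}\theta$
we get
\begin{equation}\label{far}
\Pi_J\geq k^{-2J}\,\frac{s(k^J\theta)}{s(\theta)}\geq k^{-2N}\,\frac\gamma2
=k^{-M}.
\end{equation}

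If $\theta\leq1/(2k^N)$, then (\ref{near}) gives
$\Pi_1\cdots\Pi_N\geq\phi_q(\theta)^{2N}\geq\phi_q(\theta)^M$. Otherwise
let $j\in[1,N]$ be the least integer with $\theta>1/(2k^j)$. We use
(\ref{near}) for $J<j$ and (\ref{far}) for $J\geq j$. Since $2N\leq M$,
\[ \Pi_1\cdots\Pi_N\geq k^{-2(j-1)}k^{-M(N-j+1)}\geq k^{-M(N-j+2)} . \]
On the other hand
$\phi_q(\theta)\leq\frac1{2q\theta}<k^{j-\lambda}\leq k^{-(N-j+2)}$.
\hfill$\Box$\\

{\bf Proof of Theorem~\ref{upper}.}
The function $f$ is a trigonometric polynomial of degree $\ell$ with
constant term $1/k$. Let $(a_i)$ be separating. When the product below is
expanded, the only term of frequency zero is the product of the constant
terms. So for each $j\geq0$
\begin{equation}\label{riesz}
\int_0^1\prod_{i=0}^{n-1}\bigl(f(k^ja_i\theta)+\gamma\bigr)\,d\theta
=\Bigl(\frac1k+\gamma\Bigr)^n .
\end{equation}
The numbers $w_j=(N-j)/M$, $0\leq j<N$, sum to 1. By Lemma~\ref{maj},
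H\"older's inequality and (\ref{riesz}),
\begin{align*}
|X|&=\int_0^1e(-a\theta)\prod_i\sum_{x\in Q}e(xa_i\theta)\,d\theta
 \leq q^n\int_0^1\prod_i\phi_q(a_i\theta)\,d\theta\\
&\leq q^n\prod_{j=0}^{N-1}
 \left(\int_0^1\prod_i\bigl(f(k^ja_i\theta)+\gamma\bigr)\,d\theta\right)^{w_j}
 =\Bigl(\frac qk+q\gamma\Bigr)^n .
\end{align*}
Finally $N>\lambda-3\geq3$, whence
\[ q\gamma=2k^{\lambda-N(N-3)/2}\leq2k^{\lambda-(\lambda-3)(\lambda-6)/2}
   \leq q^{(11-\lambda)/2}. \]
\hfill$\Box$

\subsection{A lower bound for the power codes}

The next bound comes from a Fourier coefficient that does not tend to
zero with $n$. This phenomenon goes back to Erd\H os' work on Bernoulli
convolutions \cite{Er}.

\begin{theo}\label{lower}
Suppose that $k$ does not divide $q$. Let $T$ be the least integer with
$k^T\geq6q$, and let $c=\prod_{i=1}^T\phi_q(k^{-i})$. Then $c\geq q^{-T}$,
and for each multiple $n$ of $T$ there is a power code of length $n$ with
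at least
\[ \frac1q\Bigl(\frac qk\Bigr)^n\Bigl(1+\frac c2\Bigr)^{n/T} \]
words. Consequently $\beta^*(\ell,q)\geq\frac qk+\frac c{3T}$.
\end{theo}

{\bf Proof.}
The distance from $q/k^i$ to the nearest integer is at least $k^{-i}$.
Hence $\phi_q(k^{-i})\geq1/q$ and $c\geq q^{-T}$. Define $\alpha$ by
\[ \prod_{i=1}^T\frac1q\sum_{x\in Q}e(xk^{-i})=c\,e(\alpha). \]
Let $n=mT$, let ${\bf x}$ be uniform on $Q^n$, and put $Y=\sum k^ix_i$.
For $1\leq j\leq m$ define the nonnegative function
\[ g_j(s)=1+\cos2\pi\bigl(s/k^{jT}-\alpha\bigr). \]
It has period $k^{jT}$, so $g_j(Y)$ depends only on the $x_i$ with $i<jT$.
Fix the $x_i$ with $i<(j-1)T$, and let $Y'$ be their contribution to $Y$.
Then $0\leq Y'/k^{jT}\leq q/k^T\leq1/6$. The conditional expectation of
$g_j(Y)$ is therefore
\[ 1+c\cos(2\pi Y'/k^{jT})\geq1+c/2 . \]
Applying this for $j=m,m-1,\ldots,1$ we find that
\[ \EE\prod_{j=1}^mg_j(Y)\geq(1+c/2)^m . \]
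If instead $s$ is uniform on $[0,k^n-1]$, then the conditional
expectation of $g_j(s)$ given $s$ modulo $k^{(j-1)T}$ is 1. Hence
$\sum_{s=0}^{k^n-1}\prod_jg_j(s)=k^n$. It follows that some residue class
modulo $k^n$ contains $Y$ with probability at least $k^{-n}(1+c/2)^m$.
Since $0\leq Y<qk^n$, this class contains at most $q$ values of $Y$. One
of them is the required right-hand side.

The last statement follows from $(1+c/2)^{1/T}\geq1+\frac c{3T}$, which
holds because $c\leq1$.
\hfill$\Box$

\begin{cor}
We have $\beta(\ell,q)=q/(\ell+1)$ if and only if $\ell+1$ divides $q$.
\end{cor}

We now compare the two bounds.

\begin{theo}\label{sharp}
Let $\ell$ be fixed and let $q\to\infty$ through the integers not
divisible by $k$. Then
\[ q^{-(1+o(1))\log_kq}\leq\beta^*(\ell,q)-\frac qk\leq
   q^{-(1/2+o(1))\log_kq}. \]
Outside a set of $q$ of density zero we have
\[ \beta^*(\ell,q)=\frac qk+q^{-(1/2+o(1))\log_kq}, \]
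and the power codes attain a growth rate of this form.
\end{theo}

{\bf Proof.}
Since $\lambda<T<\lambda+4$, the first statement follows from
Theorems~\ref{upper} and \ref{lower}. For the second one we need a better
estimate of $c$. We have
$\phi_q(k^{-i})\geq\frac{k^i}{\pi q}|\sin(\pi q/k^i)|$, and therefore
\[ \ln c\geq-\tfrac12\lambda^2\ln k-O(\lambda)-\Sigma(q),\qquad
   \Sigma(q)=\sum_{i=1}^T\ln\frac1{|\sin(\pi q/k^i)|}. \]
Consider the $q$ with $k^s\leq q<k^{s+1}$ that are not divisible by $k$.
For $i\leq s$ this range is a union of complete residue systems modulo
$k^i$. From the identity $\prod_{r=1}^{K-1}\sin(\pi r/K)=K/2^{K-1}$ we see
that the $i$-th term of $\Sigma(q)$, which is nonnegative, has average at
most $2\ln2$. There are at most four terms with $i>s$, and each of them
is $O(s)$. So the average of $\Sigma(q)$ is $O(s)$.

By Markov's inequality $\Sigma(q)\leq s^{3/2}$ for all but a fraction
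$O(s^{-1/2})$ of these $q$. For them $c\geq q^{-(1/2+o(1))\lambda}$, and
Theorem~\ref{lower} matches Theorem~\ref{upper}.
\hfill$\Box$\\

We do not know whether $\beta(\ell,q)=\beta^*(\ell,q)$ for all $\ell$
and $q$.

\section{The error detection problem}\label{Sec:UED}

A code detects all unidirectional errors of level $\ell$ (it is an
$\ell$-UED code) if and only if no two comparable codewords differ by a
short vector. Let $D(n,\ell)_q$ be the largest size of such a code. Let
$P_i$ be the set of words of $Q^n$ with coordinate sum $i$, and let
\[ W_n=|P_{\lfloor n(q-1)/2\rfloor}|=\max_i|P_i|\geq\frac{q^n}{nq}. \]
The codes of \cite[Prop.\ 10]{AAKT} are the unions of the $P_i$ over one
residue class of $i$ modulo $\ell n+1$. The largest of them has at least
$W_n$ words. Kova\v cevi\'c \cite{Kov} proved that codes of this kind are
optimal in the limit of large alphabets, for fixed length. We treat a
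fixed alphabet and growing length.

\begin{theo}\label{det}
For all $q$, $\ell$ and $n$,
\[ W_n\leq D(n,\ell)_q\leq W_n+(q+2)\,q^ne^{-n/(8q^4)} . \]
Hence for fixed $q$ the ratio $D(n,\ell)_q/W_n$ tends to $1$
exponentially fast.
\end{theo}

{\bf Proof.}
The words of $P_i$ are pairwise incomparable, which gives the lower
bound.

Call a word typical if each symbol occurs in it at least $n/(2q)$ times
and its coordinate sum differs from $n(q-1)/2$ by at most $n/(4q)$. By
Hoeffding's inequality \cite{Ho} the fraction of words that are not
typical is at most
\[ qe^{-n/(2q^2)}+2e^{-n/(8q^2(q-1)^2)}\leq(q+2)e^{-n/(8q^4)} . \]
It remains to show that an $\ell$-UED code $\C$ has at most $W_n$ typical
words.

By the theorem of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk
\cite{BTK}, $Q^n$ can be partitioned into $W_n$ chains in which each word
arises from its predecessor by increasing one coordinate by 1. Take a
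chain that contains a typical word. Let ${\bf u}_0<\cdots<{\bf u}_m$ be
its segment from the lowest to the highest typical word. Then
$m\leq n/(2q)$.

We build a new chain, starting with ${\bf v}_0={\bf u}_0$. Suppose that
${\bf u}_j$ arises from ${\bf u}_{j-1}$ by changing a symbol $s$ to $s+1$.
Then we obtain ${\bf v}_j$ from ${\bf v}_{j-1}$ by the same change, made
in a position that has not been used before. Such a position exists,
because ${\bf u}_0$ contains $s$ at least $n/(2q)>j-1$ times. Each
${\bf v}_j$ is a rearrangement of ${\bf u}_j$. Any two of the ${\bf v}_j$
are comparable and differ by at most 1 in each position.

Thus for every permutation of the positions, $\C$ contains at most one of
the permuted words ${\bf v}_0,\ldots,{\bf v}_m$. Let $\rho({\bf u})$ be
the fraction of the rearrangements of ${\bf u}$ that belong to $\C$.
Averaging over all permutations, as in Lubell's proof of Sperner's
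theorem \cite{Lu}, we get $\sum_j\rho({\bf u}_j)\leq1$. Summation over the
chains gives
\[ \sum_{{\bf u}\ {\rm typical}}\rho({\bf u})\leq W_n . \]
The set of typical words is closed under rearrangements, so the left-hand
side is the number of typical words in $\C$.
\hfill$\Box$\\

So for long words, detecting the unidirectional errors of level 1 costs
asymptotically as much as detecting all unidirectional errors.\\

{\bf Remark 2.}
The error term in Theorem~\ref{det} cannot be omitted. Let $q=3$ and
$\ell=1$. In $P_n$ replace the word $(1,\ldots,1)$ by the two words
$(0,\ldots,0)$ and $(2,\ldots,2)$. The result is a 1-UED code with $W_n+1$
words. For $n=3$ this is the example given in \cite{AAKT}.

\begin{thebibliography}{99}

\bibitem{AAKT}
R.~Ahlswede, H.~Aydinian, L.H.~Khachatrian and L.M.G.M.~Tolhuizen,
On $q$-ary codes correcting all unidirectional errors of a limited
magnitude, arXiv:cs/0607132, 2006.

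\bibitem{BTK}
N.G.~de Bruijn, C.~van Ebbenhorst Tengbergen and D.~Kruyswijk,
On the set of divisors of a number,
{\it Nieuw Arch.\ Wiskunde} (2) 23, 191--193, 1951.

\bibitem{CSBB}
Y.~Cassuto, M.~Schwartz, V.~Bohossian and J.~Bruck,
Codes for asymmetric limited-magnitude errors with application to
multilevel flash memories,
{\it IEEE Trans.\ Inform.\ Theory} 56, 1582--1595, 2010.

\bibitem{CoRa}
S.D.~Constantin and T.R.N.~Rao,
On the theory of binary asymmetric error correcting codes,
{\it Information and Control} 40, 20--36, 1979.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner,
{\it Information Theory: Coding Theorems for Discrete Memoryless Systems},
2nd ed., Cambridge University Press, 2011.

\bibitem{El}
N.D.~Elkies,
An improved lower bound on the greatest element of a sum-distinct set of
fixed order, {\it J.\ Combin.\ Theory Ser.\ A} 41, 89--94, 1986.

\bibitem{Er}
P.~Erd\H os, On a family of symmetric Bernoulli convolutions,
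{\it Amer.\ J.\ Math.} 61, 974--976, 1939.

\bibitem{Ho}
W.~Hoeffding, Probability inequalities for sums of bounded random
variables, {\it J.\ Amer.\ Statist.\ Assoc.} 58, 13--30, 1963.

\bibitem{Kl}
T.~Kl\o ve, Error correcting codes for the asymmetric channel,
Report, University of Bergen, 1981 (bibliography updated 1995).

\bibitem{Ko}
J.~K\"orner, Coding of an information source having ambiguous alphabet
and the entropy of graphs, {\it Trans.\ 6th Prague Conf.\ on Information
Theory}, 411--425, 1973.

\bibitem{Kov}
M.~Kova\v cevi\'c, On error detection in asymmetric channels,
arXiv:1706.04540, 2017.

\bibitem{Lu}
D.~Lubell, A short proof of Sperner's lemma,
{\it J.\ Combin.\ Theory} 1, 299, 1966.

\bibitem{Va73}
R.R.~Varshamov, A class of codes for asymmetric channels and a problem
from the additive theory of numbers,
{\it IEEE Trans.\ Inform.\ Theory} 19, 92--95, 1973.

\bibitem{VaTe}
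R.R.~Varshamov and G.M.~Tenengolts,
A code which corrects single asymmetric errors (in Russian),
{\it Avtomat.\ i Telemekh.} 26, 288--292, 1965.

\bibitem{Ye}
S.~Yekhanin, Nonlinear fixed-distance codes via real lifts of moment
configurations, arXiv:2610.19960, 2026.

\end{thebibliography}

\end{document}
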